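\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{coro}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{obs}{\sc Remark}[section]

\newcommand{\Dq}{\mathcal{D}_q}
\newcommand{\Sq}{\mathcal{S}_q}
\newcommand{\bD}{\mathbf{D}_q}
\newcommand{\bS}{\mathbf{S}_q}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}
\title[A characterization of semiclassical orthogonal polynomials]{A short proof of the Castillo--Mbouna characterization of semiclassical orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [Epilegomena to the study of semiclassical orthogonal polynomials, arXiv:2307.10331], Castillo and Mbouna characterized, by two equations for the linear form, the orthogonal polynomials that satisfy a structure relation for the Askey--Wilson operator. We give a short and self-contained proof of their theorem, in which both implications are read off from one three-term recurrence for linear forms. As a consequence, the admissibility and nonvanishing conditions can both be dropped. An example shows that the polynomial factor in the two equations cannot always be kept in the structure relation. The same argument applies to other lattices.
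\end{abstract}
\maketitle

\section{Introduction}

Semiclassical orthogonal polynomials go back to Shohat \cite{S39}, and owe their name to Hendriksen and van Rossum \cite{HR85}. One way to arrive at them is a question of Askey (see \cite[p.~69]{AC72}): which sequences of orthogonal polynomials (OP), $(P_n)_{n\geq0}$, admit a fixed polynomial $\phi\neq0$ and fixed integers $M,N$ such that
$$
\phi\,P_n'=\sum_{j=-M}^{N}c_{n,j}P_{n+j}\,?
$$
Al-Salam and Chihara \cite{AC72} found the classical families when $M=N=1$. The general answer is due to Maroni \cite[Theorem 3.1]{M87} and, in the positive definite case, to Bonan, Lubinsky, and Nevai \cite[Theorem 1.1]{BLN87}.

The question also makes sense for divided differences. Fix $0<q<1$ and write
$$
x=\frac{z+z^{-1}}{2},\qquad x_\pm=\frac{q^{\pm1/2}z+q^{\mp1/2}z^{-1}}{2}.
$$
The Askey--Wilson operator and its averaging operator act on polynomials by
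\begin{align}\label{DS}
\Dq f(x)=\frac{f(x_+)-f(x_-)}{x_+-x_-},\qquad \Sq f(x)=\frac{f(x_+)+f(x_-)}{2}.
\end{align}
Ismail \cite[Conjecture 24.7.8]{I05} conjectured that the relation
\begin{align}\label{Ismail}
\phi\,\Dq P_n=\sum_{j=-M}^{N}c_{n,j}P_{n+j}
\end{align}
leads only to the continuous $q$-Jacobi and Al-Salam--Chihara polynomials and to their special or limiting cases. The case $M=N=1$ was settled by Castillo, Mbouna, and Petronilho \cite{CMP22b}, while the general statement was disproved by Castillo and Mbouna \cite{CM22}. The last two authors then obtained the analogue of Maroni's theorem for \eqref{Ismail} (see \cite[Theorem 3.1]{CM}), and showed that the OP it describes are $\Dq$-classical or $\Dq$-semiclassical. That theorem is the subject of this note.

The proof in \cite{CM}, the only one we know of, treats the two implications by different calculations and rests on four product rules from \cite[Lemma 2.1]{CMP22a}. Its longest part is the verification of admissibility. There, $\phi\Dq$ and $\phi\Sq$ are applied to the recurrence relation of $(P_n)_{n\geq0}$, a second structure relation is derived for $\phi\Sq P_n$, and a difference equation for the lowest coefficients is extracted and solved.

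Our proof needs neither the general product rules, nor the recurrence relation of $(P_n)_{n\geq0}$, nor a second structure relation. If $\bu$ is the form of orthogonality, we observe that the forms $\bD(x^j\phi\bu)$ satisfy a three-term recurrence in $j$ that does not depend on $\bu$ or $\phi$. The structure relation is a statement about all these forms, and the equations for $\bu$ are a statement about the first two. The recurrence passes from one to the other, and admissibility is read off from its leading coefficients.

Several ingredients are borrowed. Transposing the structure relation and testing it on the first two polynomials is done in \cite{CM}, following Maroni \cite{M87}, and the scalar recurrence for our numbers $d_j$ is the difference equation found there. The quadratic equation for $x_\pm$ behind Lemma \ref{L1} is the conic of Magnus \cite{Mag88}. Commutation with multiplication by $x$ underlies Zhedanov's algebra \cite{Z91} and Koornwinder's derivation of structure relations \cite{K07}. The new point is to run the recurrence on the forms themselves, where it serves both implications.

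Section \ref{Sec2} contains the notation and two elementary lemmas, and Section \ref{Sec3} the theorem and its proof. The remaining sections are complements. In Section \ref{Sec4} we show that a case set aside in \cite{CM} does occur, and in Section \ref{Sec5} we pass to other lattices.

\section{Preliminary results}\label{Sec2}

Let $\mathbb{N}=\{0,1,\dots\}$, let $\mathcal{P}=\mathbb{C}[x]$, and let $\mathcal{P}^*$ be the space of linear forms on $\mathcal{P}$. For $\bv\in\mathcal{P}^*$ and $f,g\in\mathcal{P}$, put
$$
\pr{g\bv,f}=\pr{\bv,gf},\qquad \pr{\bD\bv,f}=-\pr{\bv,\Dq f},\qquad \pr{\bS\bv,f}=\pr{\bv,\Sq f}.
$$
A form $\bu$ is regular if there are polynomials $P_n$ of degree $n$, its OP, such that $\pr{\bu,P_nP_m}=h_n\delta_{n,m}$ with $h_n\neq0$. We take $P_n=0$ for $n<0$. For every integer $n$, set
$$
\alpha_n=\frac{q^{n/2}+q^{-n/2}}{2},\qquad \gamma_n=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}},\qquad \alpha=\alpha_1=\alpha_{-1}.
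$$
Substituting the Chebyshev polynomials $T_n(x)=(z^n+z^{-n})/2$ in \eqref{DS} gives
\begin{align}\label{Cheb}
\Dq T_n=\gamma_n\frac{z^n-z^{-n}}{z-z^{-1}},\qquad \Sq T_n=\alpha_nT_n.
\end{align}
Thus $\Dq$ lowers the degree by exactly one, $\Sq$ preserves it, and both map $\mathcal{P}$ onto $\mathcal{P}$. In particular, $\bD$ and $\bS$ are injective.

\begin{lemma}\label{L1}
For every $\bv\in\mathcal{P}^*$,
\begin{align}
\bS\bv&=\alpha\,\bD(x\bv)-x\,\bD\bv,\label{id1}\\[5pt]
\bD(x^2\bv)&=2\alpha x\,\bD(x\bv)-(x^2+\alpha^2-1)\,\bD\bv.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
We have $x_++x_-=2\alpha x$ and $x_+x_-=x^2+\alpha^2-1$. Hence
$$
x_\pm=\alpha x\pm\tfrac12(x_+-x_-),\qquad x_\pm^2=2\alpha x\,x_\pm-(x^2+\alpha^2-1).
$$
Multiplying by $f(x_\pm)$ and taking divided differences, we get
$$
\Dq(xf)=\alpha x\,\Dq f+\Sq f,\qquad \Dq(x^2f)=2\alpha x\,\Dq(xf)-(x^2+\alpha^2-1)\,\Dq f.
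$$
Now apply $\bv$ and use $\pr{\bv,x^i\Dq(x^kf)}=-\pr{x^k\bD(x^i\bv),f}$.
\end{proof}

The second lemma is a standard consequence of orthogonality.

\begin{lemma}\label{L2}
Let $\bu$ be regular with OP $(P_n)_{n\geq0}$, and let $m\in\mathbb{N}$.
\begin{itemize}
\item[a)] The expansion of $f\in\mathcal{P}$ in the basis $(P_j)_{j\geq0}$ begins with a nonzero multiple of $P_m$ if and only if $\pr{\bu,x^jf}$ is zero for $j<m$ and nonzero for $j=m$.
\item[b)] A form $\bw$ equals $R\bu$ for a polynomial $R$ of degree $m$ if and only if $\pr{\bw,P_n}$ is zero for $n>m$ and nonzero for $n=m$. Also, $R\bu=\mathbf{0}$ only for $R=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficient of $P_j$ in $f$ is $\pr{\bu,P_jf}/h_j$, and $P_0,\dots,P_j$ span the same space as $1,\dots,x^j$. This gives a). It also shows that $\bw=R\bu$ if and only if the coefficient of $P_n$ in $R$ is $\pr{\bw,P_n}/h_n$ for every $n$, which gives b).
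\end{proof}

\begin{definition}\cite[Definition 2.3]{CM}
Let $\rho$ and $\psi$ be nonzero polynomials with leading coefficients $a$ and $b$, and let $\deg\psi\geq1$. The pair $(\rho,\psi)$ is admissible if either $\deg\rho\neq\deg\psi+1$, or $a\gamma_n+b\,\alpha_{n-1}\neq0$ for all $n\in\mathbb{N}$.
\end{definition}

\section{Characterization theorem}\label{Sec3}

The equivalence below is \cite[Theorem 3.1]{CM}. The last two sentences of the statement record how the data correspond.

\begin{theorem}\label{main}
For a regular form $\bu$ with OP $(P_n)_{n\geq0}$, conditions {\rm i)} and {\rm ii)} are equivalent.
\begin{itemize}
\item[i)] For some nonzero polynomials $\phi$, $\psi$, $\rho$, with $(\rho,\psi)$ admissible,
\begin{align}\label{forms}
\bD(\phi\bu)=\psi\bu,\qquad \bS(\phi\bu)=\rho\bu.
\end{align}
\item[ii)] For some nonzero polynomial $\phi$, some $s\in\mathbb{N}$, and some $a_{n,j}\in\mathbb{C}$,
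\begin{align}\label{structure}
\phi\,\Dq P_n=\sum_{j=n-s}^{n+\deg\phi-1}a_{n,j}P_j\quad(n\in\mathbb{N}),\qquad a_{n,n-s}\neq0\quad(n\geq s).
\end{align}
\end{itemize}
In passing from {\rm ii)} to {\rm i)}, $\phi$ can be kept. In passing from {\rm i)} to {\rm ii)}, $\phi$ can be kept if $\deg\rho\leq\deg\psi+1$, and otherwise $x\phi$ will do.
\end{theorem}

\begin{proof}
Given $\phi\neq0$, put $\bw_j=\bD(x^j\phi\bu)$, so that $\pr{\bw_j,P_n}=-\pr{\bu,x^j\phi\,\Dq P_n}$. Then \eqref{structure} is equivalent to the existence of polynomials $R_j$ with
\begin{align}\label{star}
\bw_j=R_j\bu,\qquad \deg R_j=s+j\qquad(j\in\mathbb{N}).
\end{align}
Indeed, both say that $\pr{\bw_j,P_n}$ is zero for $n>s+j$ and nonzero for $n=s+j$: fix $n$ and use Lemma \ref{L2} a), or fix $j$ and use Lemma \ref{L2} b).

Next, suppose that \eqref{forms} holds with $\psi=bx^s+\cdots$ and $\rho=ax^{s+1}+\cdots$, where the dots denote terms of lower degree and $a$ or $b$ may vanish. By \eqref{id1} with $\bv=\phi\bu$ and \eqref{id2} with $\bv=x^j\phi\bu$, we have $\bw_j=R_j\bu$ for all $j$, where
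$$
R_0=\psi,\qquad \alpha R_1=\rho+x\psi,\qquad R_{j+2}=2\alpha xR_{j+1}-(x^2+\alpha^2-1)R_j.
$$
Hence $\alpha R_j=d_jx^{s+j}+\cdots$, with $d_0=\alpha b$, $d_1=a+b$, and $d_{j+2}=2\alpha d_{j+1}-d_j$. This recurrence is solved by $q^{\pm j/2}$, so the initial values give
\begin{align}\label{lead}
d_j=a\gamma_j+b\,\alpha_{j-1}.
\end{align}

ii) $\Rightarrow$ i): By \eqref{star} and \eqref{id1}, the equations \eqref{forms} hold with $\psi=R_0$, of degree $s$, and $\rho=\alpha R_1-xR_0$, of degree at most $s+1$. Here $s\geq1$ because $\Dq P_0=0$, and $\rho\neq0$ because $\bS$ is injective and $\phi\bu\neq\mathbf{0}$. By \eqref{star} no $d_j$ vanishes, so $(\rho,\psi)$ is admissible by \eqref{lead}.

i) $\Rightarrow$ ii): Take $s=\max\{\deg\psi,\deg\rho-1\}$, so that $(a,b)\neq(0,0)$. Then $d_j$ is a nontrivial combination of $q^{j/2}$ and $q^{-j/2}$, and vanishes for at most one $j$. Choose $k$ with $d_j\neq0$ for all $j\geq k$. Then \eqref{star}, and with it \eqref{structure}, holds for $x^k\phi$ and $s+k$ in place of $\phi$ and $s$. Finally, \eqref{lead} shows that we may take $k=0$ if $a=0$, or by admissibility if $ab\neq0$, and $k=1$ if $b=0$. The last case is the one in which $\deg\rho>\deg\psi+1$.
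\end{proof}

Admissibility was used in the second implication only to specify $k$. This leads to a characterization of \eqref{Ismail} free of side conditions.

\begin{coro}\label{coro}
Each of the following is equivalent to the conditions of Theorem \ref{main}.
\begin{itemize}
\item[iii)] The equations \eqref{forms} hold for some polynomials $\phi\neq0$, $\psi$, $\rho$.
\item[iv)] The relation \eqref{Ismail} holds for some $\phi\neq0$ and some $M,N\in\mathbb{N}$.
\item[v)] For some $\phi\neq0$, $\pr{\bu,\phi\,\Dq P_n}=\pr{\bu,x\phi\,\Dq P_n}=0$ for all large $n$.
\end{itemize}
\end{coro}

\begin{proof}
Clearly ii) $\Rightarrow$ iv) $\Rightarrow$ v). Under v), Lemma \ref{L2} b) shows that $\bw_0$ and $\bw_1$ are polynomial multiples of $\bu$, and \eqref{id1} gives iii). Under iii), $\psi$ and $\rho$ are nonzero because $\bD$ and $\bS$ are injective, and the proof of i) $\Rightarrow$ ii) applies up to its last two sentences.
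\end{proof}

\begin{obs}
The statement in \cite{CM} lists the admissible pair as $(\psi,\rho)$, while the proof there tests it in the order $(\rho,\psi)$, which we have followed. The equivalence holds in either order. One implication is contained in Corollary \ref{coro}. For the other, it suffices to arrange that $\deg\rho=\deg\psi+1$, since $(\psi,\rho)$ is then trivially admissible. This is already so in the proof of {\rm ii)} $\Rightarrow$ {\rm i)} if $a\neq0$. If $a=0$, pass to $x\phi$, which replaces $\psi$ by $R_1$, of degree $s+1$, and $\rho$ by $\alpha R_2-xR_1=b(\alpha-\alpha^{-1})x^{s+2}+\cdots$.
\end{obs}

\section{A counterexample}\label{Sec4}

The proof of i) $\Rightarrow$ ii) in \cite{CM} assumes $\deg\rho\leq\deg\psi+1$ without loss of generality. The opposite case occurs, even for a positive weight, and then $\phi$ has to be changed.

\begin{proposition}
Let $0<t_0<q^{1/2}$ and $t_\pm=q^{\pm1/2}t_0$. Put $c_i=(t_i^{-1}+t_i)/2$ for $i\in\{0,+,-\}$, and
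$$
\omega(x)=(c_0-x)(c_+-x)(c_--x),\qquad \pr{\bu,f}=\frac1\pi\int_0^\pi\frac{f(\cos\theta)}{\omega(\cos\theta)}\,\mathrm{d}\theta.
$$
Then $\bu$ is regular and satisfies Theorem \ref{main} {\rm i)} with $\phi=(1-x^2)(c_+-x)(c_--x)$, $\deg\psi=2$, and $\deg\rho=4$. For this $\phi$, \eqref{structure} fails for every $s$.
\end{proposition}

\begin{proof}
Since $c_i>1$, the weight is positive and $\bu$ is regular. With $\sigma_i=(t_i^{-1}-t_i)/2$, the Poisson integral reads
$$
\frac1\pi\int_0^\pi\frac{\cos n\theta}{c_i-\cos\theta}\,\mathrm{d}\theta=\frac{t_i^n}{\sigma_i}\qquad(n\in\mathbb{N}).
$$
Together with \eqref{Cheb}, it gives
$$
\pr{\bw_0,T_n}=-\frac{\gamma_n}{\pi}\int_0^\pi\frac{\sin\theta\,\sin n\theta}{c_0-\cos\theta}\,\mathrm{d}\theta=-\gamma_nt_0^n=\frac{t_-^n-t_+^n}{q^{1/2}-q^{-1/2}}.
$$
As $t_\pm^n=\sigma_\pm\pr{(c_0-x)(c_\mp-x)\bu,T_n}$, we obtain $\bw_0=\psi\bu$ with
$$
\psi=(c_0-x)\,\frac{\sigma_-(c_+-x)-\sigma_+(c_--x)}{q^{1/2}-q^{-1/2}},
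$$
which has degree two because $\sigma_+\neq\sigma_-$. Next, $(c_0-x)\phi=(1-x^2)\,\omega$, and so
$$
\pr{c_0\bw_0-\bw_1,T_n}=-\frac{\gamma_n}{\pi}\int_0^\pi\sin\theta\,\sin n\theta\,\mathrm{d}\theta=-\frac{\delta_{n,1}}{2}=-\pr{x\omega\bu,T_n}.
$$
Thus $\bw_1=R_1\bu$ with $R_1=c_0\psi+x\omega$, of degree four. By \eqref{id1}, the equations \eqref{forms} hold with $\rho=\alpha R_1-x\psi$, also of degree four, and $(\rho,\psi)$ is admissible. Since $\deg R_1\neq\deg\psi+1$, \eqref{star} fails for every $s$.
\end{proof}

\section{Further results: other lattices}\label{Sec5}

Now let $q$ be a nonzero complex number that is not a root of unity, with a fixed choice of $q^{1/2}$. We also allow $q=1$, in which case $\alpha_n=1$ and $\gamma_n=n$. Given $\beta,\delta\in\mathbb{C}$, let $x_\pm$ be the roots in $y$ of
$$
x^2-2\alpha xy+y^2-2\beta(x+y)+\delta=0,
$$
and define $\Dq$ and $\Sq$ by \eqref{DS}, reading the divided difference as a derivative when $x_+=x_-$ (see \cite{Mag88}).

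\begin{proposition}
Theorem \ref{main} and Corollary \ref{coro} hold for these operators.
\end{proposition}

\begin{proof}
Both $\Dq x^n$ and $\Sq x^n$ satisfy $p_{n+2}=2(\alpha x+\beta)p_{n+1}-(x^2-2\beta x+\delta)p_n$, with initial values $0,1$ and $1,\alpha x+\beta$, respectively. Hence $\Dq x^n=\gamma_nx^{n-1}+\cdots$ and $\Sq x^n=\alpha_nx^n+\cdots$. Since $\alpha_n\gamma_n\neq0$ for $n\geq1$, both operators are onto. The proof of Lemma \ref{L1} now gives
\begin{align*}
\bS\bv&=\alpha\,\bD(x\bv)-(x-\beta)\,\bD\bv,\\[5pt]
\bD(x^2\bv)&=2(\alpha x+\beta)\,\bD(x\bv)-(x^2-2\beta x+\delta)\,\bD\bv.
\end{align*}
The new terms are of lower degree, so \eqref{lead} is unchanged. For $(a,b)\neq(0,0)$, $d_j$ still vanishes at most once; when $q=1$ this is because $d_j=aj+b$. The arguments of Section \ref{Sec3} therefore apply, with $\rho=\alpha R_1-(x-\beta)R_0$ in ii) $\Rightarrow$ i).
\end{proof}

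The choice $q=1$, $\beta=1/4$, $\delta=1/16$ corresponds to the quadratic lattice $x=t^2$, $x_\pm=(t\pm1/2)^2$. For $q=1$ and $\beta=\delta=0$, the operators are the derivative and the identity, so that $\rho=\phi$, and we return to Maroni's answer to Askey's question.

\end{document}
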